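\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sph}{\mathbb S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigidity of degenerate warped products]{A short proof of scalar curvature rigidity for degenerate warped products}
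\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Xie on scalar curvature extremality and rigidity of warped products with two degenerate ends. Its main step is a decay estimate for solutions of a Dirac equation, obtained from one application of the divergence theorem. This estimate removes all mean curvature terms from the problem, and a single argument then covers every leaf and every conclusion. The proof also gives the sharp condition on a log-concave warping function for degenerate toric bands, which answers a question of Wang and Xie.
\end{abstract}
\maketitle

\section{Introduction}

Some Riemannian metrics cannot be enlarged without lowering their scalar curvature somewhere. Llarull \cite{Ll} proved this for round spheres. Goette and Semmelmann \cite{GS} extended his comparison theorem to closed manifolds with nonnegative curvature operator and nonzero Euler characteristic. Cecchini and Zeidler \cite{CZ} added a potential to the Dirac operator and treated compact bands with a log-concave warping function, assuming a lower bound for the mean curvature of the boundary.

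Gromov \cite{Gr} observed that in some cases where the warping function tends to zero at both ends, no assumption on the mean curvature is needed, although the metric is incomplete. One such case is the round sphere without two antipodal points. For spin manifolds it was settled in all dimensions by B\"ar, Brendle, Hanke and Y.~Wang \cite{BBHW}, and independently by J.~Wang and Xie \cite{WX}. The latter authors proved a general theorem about the $n$-dimensional warped products
\[
 M=(-c,c)\times X,\qquad g=dr^2+\varphi(r)^2g_X,
\]
in which $(X,g_X)$ is a finite Riemannian product whose factors are
\begin{enumerate}[label=(\roman*)]
\item round spheres,
\item closed manifolds with nonnegative curvature operator and nonzero Euler characteristic, or
\item flat tori.
\end{enumerate}
The purpose of this paper is to give a simpler proof of that theorem. Its statement uses two definitions. We write $\psi=\varphi'/\varphi$.

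\begin{definition}\label{def:adm}
A smooth function $\varphi\colon(-c,c)\to(0,\infty)$ is \emph{admissible} if
\begin{enumerate}
\item $\psi'\le0$,
\item $\varphi(r)\to0$ as $r\to\pm c$, and
\item $\psi'+\frac n2\psi^2$ is non-increasing near $-c$ and non-decreasing near $c$.
\end{enumerate}
\end{definition}

\begin{definition}
A map $f\colon N\to M$ of oriented manifolds is \emph{spin} if $w_2(TN)=f^*w_2(TM)$.
\end{definition}

As is implicit in \cite{WX}, the manifolds $M$ and $N$ are connected, oriented, without boundary and of the same dimension $n\ge2$.

\begin{theorem}[{Wang--Xie \cite[Theorem 1.3]{WX}}]\label{thm:main}
Let $(M,g)$ be as above, with $\varphi$ admissible. Let $(N,\bar g)$ be a Riemannian manifold and $f\colon N\to M$ a smooth, proper, distance non-increasing spin map of nonzero degree. If $\Sc_{\bar g}\ge f^*\Sc_g$, then $\Sc_{\bar g}=f^*\Sc_g$. Moreover:
\begin{enumerate}[label=\textup{(\Roman*)}]
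\item If $\psi'<0$, then $(N,\bar g)$ is a warped product $\big((-c,c)\times Y,\,dr^2+\varphi(r)^2g_Y\big)$, and $f(r,y)=(r,f_Y(y))$ for a map $f_Y\colon Y\to X$.
\item If $\psi'<0$ and $\Ric_{g_X}>0$, then $f$ is a local isometry.
\end{enumerate}
\end{theorem}

Index theory produces solutions of a Dirac equation with potential $\frac n2\psi$ on compact bands in $N$. The difficulty is that nothing is known about the mean curvature of the boundaries of these bands. In \cite{WX}, and for the punctured sphere in \cite{BBHW}, the potential is deformed until it outweighs the mean curvature, and the resulting errors must then be controlled. In \cite{WX} this is done with Poincar\'e inequalities, separately for each conclusion and for each of the classes (i)--(iii).

We leave the potential unchanged. The divergence theorem, applied to the first order equation, shows that the solutions $\sigma$ satisfy
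\begin{equation}\label{eq:idea}
 \int\psi^2|\sigma|^2\le C\int|\sigma|^2,
\end{equation}
with $C$ independent of the band. Now $-\log\varphi$ pulls back to a proper function on $N$ whose gradient is bounded by $|\psi|$. So \eqref{eq:idea} allows us to cut off $\sigma$ as one does on a complete manifold \cite{GL}. The Lichnerowicz formula is then needed only for compactly supported sections, and mean curvature never appears. In the limit we obtain a nowhere vanishing spinor, from which all three conclusions are read off pointwise.

The estimate \eqref{eq:idea}, which is in the spirit of Agmon's decay estimates, is the new step. The other ingredients are adapted from earlier work. The potential and the boundary condition come from \cite{CZ}, and the curvature estimate from \cite{GS}. Multiplying by a large circle is Llarull's device. Our map to an even-dimensional sphere, the modified connection and the passage to a limit along slices follow \cite{BBHW}. For closed manifolds, Lockman and Zeidler \cite{LZ} treat sphere and circle factors together by means of a torus of parameters; see also \cite{FSS}. We use such a torus too, but need no family index. Apart from textbook material, we quote only the Atiyah--Singer theorem and Freed's index theorem for compact manifolds with boundary.

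The proof also shows what is really required of $\varphi$ at the ends.

\begin{theorem}\label{thm:sharp}
Theorem \ref{thm:main} remains true if condition \textup{(3)} of Definition \ref{def:adm} is replaced by
\begin{equation}\label{eq:sharp}
 \int_{-c}^0\varphi^{-n}\,dr=\int_0^c\varphi^{-n}\,dr=\infty .
\end{equation}
\end{theorem}

When $X$ is a flat torus, \eqref{eq:sharp} is also necessary (Example \ref{ex:sharp}). For $\varphi=\cos^br$ it says that $b\ge1/n$. This answers affirmatively the question in \cite[Section 4]{WX} about the range $1/n\le b<2/n$.

Section \ref{sec:est} constructs the Dirac operator and proves two estimates for it. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{A twisted Dirac operator and two estimates}\label{sec:est}

In this section and the next we assume the hypotheses of Theorem \ref{thm:main}. Write $f=(r,p)$, where $r\colon N\to(-c,c)$ is proper and $p\colon N\to X$. Functions on $(-c,c)$, such as $\varphi$, $\psi$ and $\psi'$, are regarded as functions on $N$ by composing with $r$. Since $f$ is distance non-increasing,
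\begin{equation}\label{eq:lip}
 \bar g\ge dr^2+\varphi^2p^*g_X .
\end{equation}
In particular $|\nabla r|\le1$. The formula for the scalar curvature of a warped product gives
\begin{equation}\label{eq:scal}
 f^*\Sc_g=\varphi^{-2}p^*\Sc_{g_X}-2(n-1)\psi'-n(n-1)\psi^2 .
\end{equation}

\subsection{The operator}

The curvature operator $R^X$ of $X$ is nonnegative. The following lemma contains everything else that we need to know about the leaf.

\begin{lemma}\label{lem:bundle}
There are a torus $\T=(\R/2\pi\mathbb Z)^k$, with $k\ge0$, and an oriented Euclidean vector bundle $V\to X\times\T$ with a metric connection such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The rank of $V$ is even and equal to $\dim(X\times\T)$, the Euler number of $V$ is nonzero, and $w_2(V)$ is the pull-back of $w_2(TX)$.
\item For each $(x,t)\in X\times\T$ there are an isometric embedding $\iota\colon T_xX\to V_{(x,t)}$ and an algebraic curvature tensor $\widehat R$ on $T_xX$, with $0\le\widehat R\le R^X$ as curvature operators, such that
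\[
 R^V(v,w)=\iota\,\widehat R(v,w)\,\iota^*\qquad\text{for all }v,w\in T_xX .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The assertion passes to Riemannian products, by taking the product of the tori and the direct sum of the bundles. So we may assume that $X$ has one factor. If $\chi(X)\ne0$, take $k=0$ and $V=TX$.

Let $X=\sph^m$ with $m$ odd. After rescaling, its radius is $1$. Choose $x_0\in\sph^m$ and a smooth function $\theta\colon\R/2\pi\mathbb Z\to[0,\pi]$ that equals $0$ near $0$, equals $\pi$ near $\pi$, and is non-decreasing on $[0,\pi]$. Take $k=1$ and define a smooth map $\alpha\colon\sph^m\times\T\to\sph^{m+1}$ by
\[
 \alpha(x,t)=\begin{cases}
 (x\sin\theta(t),\ \cos\theta(t)),&0\le t\le\pi,\\
 (x_0\sin\theta(t),\ \cos\theta(t)),&\pi\le t\le2\pi .
 \end{cases}
\]
Almost every point has exactly one preimage, so $\deg\alpha=\pm1$. Hence $V=\alpha^*T\sph^{m+1}$ has Euler number $\pm2$, and $w_2(V)=0$. On $T_x\sph^m$ we have $d\alpha=s\iota$, with $0\le s\le1$ and $\iota$ isometric. Thus (b) holds with $\widehat R=s^2R^X$.

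Finally, a flat torus is diffeomorphic to a product of circles. The bundle just constructed for that product is flat on each slice $X\times\{t\}$. So (b) holds with $\widehat R=0$ and any $\iota$.
\end{proof}

We denote the pull-back of $V$ under $p\times\mathrm{id}$ again by $V$. Give $N\times\T$ the metric $\bar g+L^2dt^2$, where $L\ge1$. This manifold has odd dimension, and $T(N\times\T)\oplus V$ is spin because $f$ is spin. Hence the tensor products of local spinor bundles
\[
 F^\pm=S(N\times\T)\otimes S^\pm(V)
\]
are globally defined Hermitian bundles with connections. Their sum $F$ carries commuting parallel Clifford actions $\gamma$ of $T(N\times\T)$ and $\hat\gamma$ of $V$. We multiply the usual actions by $-i$, so that
\[
 \gamma(\xi)^*=\gamma(\xi),\qquad\gamma(\xi)^2=|\xi|^2,
\]
and likewise for $\hat\gamma$. Let $E=F\oplus F$, where we reverse the sign of $\gamma$ on the second summand. This doubling will make the sign of the index irrelevant.

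Let $e_1,\dots,e_n$ be a local orthonormal frame of $N$, and put $e_{n+i}=L^{-1}\partial_{t_i}$. We trivialize $T\T$ by the $e_{n+i}$, so that $E$ and its connection $\nabla$ do not depend on $L$. In integrals, $\T$ is given total measure $1$. Define
\[
 D=\sum_{a=1}^{n+k}\gamma(e_a)\nabla_{e_a},\qquad
 D_\psi=D-\frac n2\psi,\qquad
 \cQ_\xi=\nabla_\xi-\frac\psi2\gamma(\xi)\quad(\xi\in TN).
\]
With our convention $D$ is formally skew-adjoint. The operator $\cQ$ is a connection on the restriction of $E$ to each slice $N\times\{t\}$. A section $u$ of $E$ determines a real vector field $Z_u$ on $N\times\T$ by $\langle Z_u,\xi\rangle=\langle\gamma(\xi)u,u\rangle$, and
\begin{equation}\label{eq:current}
 |Z_u|\le|u|^2,\qquad \dv Z_u=2\operatorname{Re}\langle Du,u\rangle .
\end{equation}

\subsection{The curvature estimate}

The Lichnerowicz formula \cite[Theorem II.8.17]{LM} reads
\begin{equation}\label{eq:lich}
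 D^*D=\nabla^*\nabla+\frac{\Sc_{\bar g}}4-\sum_{a<b}\gamma(e_a)\gamma(e_b)R^{S(V)}(e_a,e_b).
\end{equation}
Let $\cR$ be the part of the last term, including its sign, in which $a<b\le n$. Every other summand contains a vector $L^{-1}\partial_{t_i}$. So the remaining part has norm at most $\kappa/L$, for a continuous function $\kappa$ on $N$ that does not depend on $L$.

At a point of $N$, let $\mu_1,\dots,\mu_{n-1}$ be the singular values of $\varphi\,dp$, and let $v_1,\dots,v_{n-1}$ be a corresponding $g_X$-orthonormal basis of the tangent space of $X$. By \eqref{eq:lip} we have $0\le\mu_i\le1$. Set $\cB=\cB_1+\cB_2+\cB_3$, where
\begin{align*}
 \cB_1&=\frac14\big(\Sc_{\bar g}-f^*\Sc_g\big),\\
 \cB_2&=-\frac{n-1}2\,\psi'\,\big(1-\gamma(\nabla r)\big),\\
 \cB_3&=\frac18\big(\varphi^{-2}p^*\Sc_{g_X}-\tr_{\bar g}p^*\Ric_{g_X}\big)
 =\frac1{8\varphi^2}\sum_i(1-\mu_i^2)\Ric_{g_X}(v_i,v_i).
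\end{align*}
These are smooth nonnegative endomorphisms of $E$, one for each conclusion of Theorem \ref{thm:main}.

\begin{lemma}[cf.\ \cite{GS}]\label{lem:GS}
We have $\cR\ge\cB_3-\frac14\varphi^{-2}p^*\Sc_{g_X}$.
\end{lemma}

\begin{proof}
Fix a point and take $\iota$ and $\widehat R$ from Lemma \ref{lem:bundle}. We regard $T_xX$ as a subspace of $V$ by means of $\iota$. Since $\widehat R\ge0$, we can write $\widehat R=\sum_l\omega_l\otimes\omega_l$ with $2$-forms $\omega_l$ on $T_xX$. The formula for the curvature of a spinor bundle gives
\[
 \cR=-\frac12\sum_l\gamma(p^*\omega_l)\,\hat\gamma(\omega_l).
\]
Here forms act in the usual way; for instance $\gamma(e_a\wedge e_b)=\gamma(e_a)\gamma(e_b)$ for $a\ne b$.

For any $2$-form $\omega$, the operator $\gamma(\omega)$ is skew-adjoint, with square $-|\omega|^2+\gamma(\omega\wedge\omega)$. The same holds for $\hat\gamma$. The Bianchi identity for $\widehat R$ says that $\sum_l\omega_l\wedge\omega_l=0$. Therefore
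\begin{align*}
 |\langle\cR u,u\rangle|
 &\le\frac14\sum_l\Big(\varphi^2|\gamma(p^*\omega_l)u|^2+\varphi^{-2}|\hat\gamma(\omega_l)u|^2\Big)\\
 &=\frac{|u|^2}{4\varphi^2}\sum_l\big(\varphi^4|p^*\omega_l|^2+|\omega_l|^2\big)
 =\frac{|u|^2}{8\varphi^2}\sum_{i\ne j}(\mu_i^2\mu_j^2+1)\widehat K_{ij},
\end{align*}
where $\widehat K_{ij}=\sum_l\omega_l(v_i,v_j)^2$. Since $\mu_j\le1$ and $\widehat R\le R^X$, the last sum is at most
\[
 \sum_i(\mu_i^2+1)\Ric_{g_X}(v_i,v_i)=2p^*\Sc_{g_X}-8\varphi^2\cB_3 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lich}
Every compactly supported smooth section $u$ of $E$ satisfies
\[
 \int_{N\times\T}\Big(|\cQ u|^2+\langle\cB u,u\rangle\Big)
 \le\int_{N\times\T}\Big(|D_\psi u|^2+\frac\kappa L|u|^2\Big).
\]
\end{proposition}

\begin{proof}
Let $Z_u^N$ be the component of $Z_u$ tangent to $N$. Its divergence is $2\operatorname{Re}\sum_{a\le n}\langle\gamma(e_a)\nabla_{e_a}u,u\rangle$. Expanding the squares, we find
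\begin{align*}
 |D_\psi u|^2&=|Du|^2-\frac n2\psi\dv Z_u+\frac{n^2}4\psi^2|u|^2,\\
 |\cQ u|^2&\le|\nabla u|^2-\frac12\psi\dv Z_u^N+\frac n4\psi^2|u|^2 .
\end{align*}
The functions $\psi\dv Z_u$ and $\psi\dv Z^N_u$ both have the same integral as $-\psi'\langle\gamma(\nabla r)u,u\rangle$. We subtract, integrate, and apply \eqref{eq:lich} and Lemma \ref{lem:GS}. This gives
\[
 \int\big(|D_\psi u|^2-|\cQ u|^2\big)\ge\int\Big(\langle Au,u\rangle-\frac\kappa L|u|^2\Big),
\]
where
\[
 A=\frac{\Sc_{\bar g}}4-\frac{p^*\Sc_{g_X}}{4\varphi^2}+\cB_3+\frac{n(n-1)}4\psi^2+\frac{n-1}2\psi'\gamma(\nabla r).
\]
By \eqref{eq:scal}, $A=\cB$.
\end{proof}

\subsection{The decay estimate}

Put $G=-\log\varphi$. This function is convex and tends to infinity at both ends of a bounded interval. Hence
\begin{equation}\label{eq:G1}
 G\to+\infty\quad\text{and}\quad G'\to\pm\infty\qquad\text{as }r\to\pm c .
\end{equation}
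Moreover, there is a constant $C>0$ such that
\begin{equation}\label{eq:G2}
 |G''|+n\psi G'+(G')^2\le C .
\end{equation}
Indeed, the left side equals $-\psi'-(n-1)\psi^2\le-(\psi'+\frac n2\psi^2)$, which is bounded above by condition (3) of Definition \ref{def:adm}. This is our only use of that condition. From now on we use no property of $G$ other than \eqref{eq:G1} and \eqref{eq:G2}.

We recall the following index theorem. It is due to Freed \cite[Theorem B]{Fr}; for general Dirac bundles see \cite[Section 4.3]{BB} or \cite[Appendix B]{BBHW}.

\begin{theorem}\label{thm:freed}
Let $W$ be a compact odd-dimensional Riemannian manifold with outer unit normal $\nu$, whose boundary is a disjoint union of closed manifolds $\partial_+W$ and $\partial_-W$. Let $D$ be the Dirac operator of a Dirac bundle on $W$. Then
\begin{equation}\label{eq:bc}
 \gamma(\nu)\sigma=\pm\sigma\quad\text{on }\partial_\pm W
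\end{equation}
is an elliptic boundary condition for $D$, and the adjoint condition is $\gamma(\nu)\sigma=\mp\sigma$ on $\partial_\pm W$. Up to sign, the index of this boundary problem is the index of the induced Dirac operator on $\partial_+W$, graded by $\gamma(\nu)$.
\end{theorem}

\begin{proposition}\label{prop:decay}
Let $a<b$ in $(-c,c)$ be regular values of $r$ with $G'(a)\le0\le G'(b)$, and let $W=r^{-1}([a,b])\times\T$. For every $L\ge1$ there is a nonzero smooth section $\sigma$ of $E$ over $W$ such that
\[
 D_\psi\sigma=0\qquad\text{and}\qquad\int_W(G')^2|\sigma|^2\le C\int_W|\sigma|^2 .
\]
\end{proposition}

\begin{proof}
Let $\Sigma=r^{-1}(b)$, $\partial_+W=\Sigma\times\T$ and $\partial_-W=r^{-1}(a)\times\T$. If $x$ is a regular value of $p|_\Sigma$, then $(b,x)$ is a regular value of $f$, with the same preimages and signs. So $p|_\Sigma$ has degree $\deg f$.

Recall that $\ch S^+(V)-\ch S^-(V)=\pm e(V)\widehat A(V)^{-1}$ \cite[Proposition III.11.24]{LM}, and note that $e(V)$ has top degree on $\partial_+W$. By the Atiyah--Singer theorem \cite[Theorem 4.3]{BGV}, the indices on $\partial_+W$ associated with $F^+$ and $F^-$ differ by
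\[
 \pm\int_{\Sigma\times\T}\widehat A(\Sigma\times\T)\,e(V)\,\widehat A(V)^{-1}
 =\pm\deg f\int_{X\times\T}e(V)\ne0 .
\]
By Theorem \ref{thm:freed}, the operator $D$ with the condition \eqref{eq:bc} has nonzero index on $F^+$ or on $F^-$. The same is true of $D_\psi$, which differs from $D$ by a term of order zero. Thus this boundary problem or its adjoint has a nonzero solution, which is smooth by ellipticity. The adjoint problem is obtained by replacing $\gamma$ with $-\gamma$, both in $D_\psi$ and in \eqref{eq:bc}. In either case we get a nonzero section $\sigma$ of $E$ that satisfies $D_\psi\sigma=0$ and \eqref{eq:bc}.

By \eqref{eq:bc}, we have $\langle Z_\sigma,\nu\rangle=\pm|\sigma|^2$ on $\partial_\pm W$. So the outward flux of $G'Z_\sigma$ is nonnegative. By \eqref{eq:current}, we have $\dv Z_\sigma=n\psi|\sigma|^2$. The divergence theorem and \eqref{eq:G2} now give
\[
 0\le\int_W\Big(G''\langle\nabla r,Z_\sigma\rangle+n\psi G'|\sigma|^2\Big)
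 \le\int_W\big(C-(G')^2\big)|\sigma|^2 .\qedhere
\]
\end{proof}

\section{Scalar curvature extremality and rigidity}\label{sec:proof}

We now combine the two estimates. The set $K_0=\{(G')^2\le2C\}\subset N$ is compact, by \eqref{eq:G1} and the properness of $r$.

\begin{proposition}\label{prop:limit}
Let $K\subset N$ be a compact connected domain with smooth boundary that contains $K_0$. For some $t\in\T$ there is a nowhere vanishing smooth section $s$ of $E$ over $\operatorname{int}(K)\times\{t\}$ such that
\[
 \cQ s=0\qquad\text{and}\qquad\cB_1s=\cB_2s=\cB_3s=0 .
\]
\end{proposition}

\begin{proof}
Fix a smooth function $\zeta\colon\R\to[0,1]$ with $|\zeta'|\le1$ that equals $1$ on $(-\infty,1]$ and $0$ on $[3,\infty)$. For $j\ge1$, the function $\eta_j=\zeta(G/j)$ has compact support in $N$ and satisfies $|\nabla\eta_j|\le|G'|/j$. We take $j$ so large that $\eta_j=1$ on $K$.

By Sard's theorem and \eqref{eq:G1}, there is a band $W_j$ as in Proposition \ref{prop:decay} whose interior contains $\operatorname{supp}\eta_j\times\T$. Choose $L$ so that $\kappa/L\le j^{-2}$ on $W_j$. Let $\sigma_j$ be the section given by that proposition, normalized by $\int_{W_j}|\sigma_j|^2=1$. Then $\int_{W_j}(G')^2|\sigma_j|^2\le C$. Since $(G')^2>2C$ outside $K$, it follows that
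\[
 \int_{K\times\T}|\sigma_j|^2\ge\frac12 .
\]
We also have $D_\psi(\eta_j\sigma_j)=\gamma(\nabla\eta_j)\sigma_j$. So Proposition \ref{prop:lich}, applied to $\eta_j\sigma_j$, gives
\[
 \int_{K\times\T}\Big(|\cQ\sigma_j|^2+\langle\cB\sigma_j,\sigma_j\rangle\Big)\le\frac{C+1}{j^2}.
\]
By these two inequalities and Fubini's theorem, there is $t_j\in\T$ such that a constant multiple $s_j$ of $\sigma_j|_{K\times\{t_j\}}$ satisfies
\begin{equation}\label{eq:slice}
 \int_K|s_j|^2=1,\qquad
 \int_K\Big(|\cQ s_j|^2+\langle\cB s_j,s_j\rangle\Big)\le\frac{2C+3}{j^2}.
\end{equation}

Pass to a subsequence with $t_j\to t$. Identify the bundles over $K\times\{t_j\}$ and $K\times\{t\}$ by parallel transport along short segments in $\T$. This identification is unitary and preserves $\cB$. The connections $\cQ$ on the two slices then differ by a term of order zero that tends to $0$ uniformly on $K$. Hence the $s_j$ are bounded in $H^1(K)$. By Rellich's theorem, a subsequence converges weakly in $H^1$ and strongly in $L^2$ to a section $s$. By \eqref{eq:slice}, we have $\int_K|s|^2=1$, $\cQ s=0$ and $\int_K\langle\cB s,s\rangle=0$.

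Being parallel for a smooth connection, $s$ is smooth and nowhere zero on the connected set $\operatorname{int}(K)$. Each $\cB_i$ is nonnegative, so $\cB_is=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $N$ is connected, each of its points lies in the interior of a domain $K$ as in Proposition \ref{prop:limit}. Let $s$ be the resulting section.

\textbf{Scalar extremality.} The equation $\cB_1s=0$ gives $\Sc_{\bar g}=f^*\Sc_g$.

\textbf{Scalar rigidity.} Suppose that $\psi'<0$. Then $\cB_2s=0$ says that
\[
 \gamma(\nabla r)s=s,
\]
and so $|\nabla r|=1$. We differentiate the displayed equation, using $\nabla_\xi s=\frac\psi2\gamma(\xi)s$ and the Clifford relation. This yields
\[
 \gamma(\nabla_\xi\nabla r)s
 =\frac\psi2\big(\gamma(\xi)-\gamma(\nabla r)\gamma(\xi)\big)s
 =\psi\,\gamma\big(\xi-dr(\xi)\nabla r\big)s .
\]
Since $s$ has no zeros, we conclude that on all of $N$,
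\[
 |\nabla r|=1\qquad\text{and}\qquad\nabla^2r=\psi\,(\bar g-dr^2).
\]

As $r$ is proper, the flow of $\nabla r$ identifies $N$ with $(-c,c)\times Y$, where $Y=r^{-1}(0)$. In these coordinates $\bar g=dr^2+\bar g_r$ and $\partial_r\bar g_r=2\nabla^2r=2\psi\,\bar g_r$. Hence $\bar g_r=\varphi(r)^2g_Y$ for a fixed metric $g_Y$. Evaluating \eqref{eq:lip} on $\nabla r$ gives $dp(\nabla r)=0$, so $p(r,y)=f_Y(y)$ does not depend on $r$. This proves (I).

If in addition $\Ric_{g_X}>0$, then $\cB_3s=0$ forces $\mu_i=1$ for all $i$. By (I), the $\mu_i$ are the singular values of $df_Y$ with respect to $g_Y$ and $g_X$. Thus $f_Y$ is a local isometry, and so is $f$. This proves (II).
\end{proof}

\section{The sharp condition for degenerate toric bands}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to find a smooth function $G$ on $(-c,c)$ that satisfies \eqref{eq:G1} and \eqref{eq:G2}. Both conditions concern only the ends of the interval, so by symmetry we need only define $G$ near $c$.

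Choose $r_0$ with $\psi(r_0)<0$. For $r\ge r_0$ put
\[
 J(r)=J_0+\int_{r_0}^r\varphi^{-n},\qquad G=\log J,
\]
where $J_0>0$ is so large that $h=-n\psi J-J'$ is nonnegative at $r_0$. From $J''=-n\psi J'$ we obtain
\[
 h'=-n\psi'J\ge0,\qquad G''=\frac{J'h}{J^2}\ge0,\qquad G''+n\psi G'+(G')^2=0 .
\]
This gives \eqref{eq:G2}. By \eqref{eq:sharp}, the convex function $G$ tends to infinity at $c$, which gives \eqref{eq:G1}.
\end{proof}

For toric bands, condition \eqref{eq:sharp} cannot be weakened.

\begin{example}\label{ex:sharp}
Let $X$ be a flat torus, and suppose that one of the integrals in \eqref{eq:sharp} is finite, say the second. Put
\[
 w(r)=1+\int_r^c(c+\tau)\varphi(\tau)^{-n}\,d\tau,\qquad
 \bar g=dr^2+\varphi^2w^{4/n}g_X .
\]
Then $\bar g\ge g$ and $(\varphi^nw')'=-1$. Formula \eqref{eq:scal}, applied to both metrics, gives
\[
 \Sc_{\bar g}-\Sc_g=-\frac{4(n-1)}n\cdot\frac{(\varphi^nw')'}{\varphi^nw}>0 .
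\]
So scalar curvature extremality fails for the identity map $(M,\bar g)\to(M,g)$.

In particular, the toric band with $c=\pi/2$ and $\varphi=\cos^br$, where $b>0$, satisfies the conclusions of Theorem \ref{thm:main} if and only if $b\ge1/n$.
\end{example}

\end{document}
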